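# The optimal form of the metric Sturm–Liouville theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be orthogonal to the first $n$ eigenfunctions of an elliptic operator on a compact $d$-manifold. The best known lower bound for the measure of its zero set is $c\,n^{1/d}\|f\|_1/\|f\|_\infty$. We replace the ratio of norms by an explicit larger functional $\mathcal V(f)$. We prove that, up to a constant, $\mathcal V$ is the largest lower semicontinuous functional of the distribution of $f$ for which such a bound holds. On surfaces it follows that the nodal length is at least $c\sqrt n$ times the exponential of the entropy of $|f|/\|f\|_1$. We also determine, up to constants and for every $n$, the least nodal measure under given upper and lower bounds on $f/\|f\|_1$. This disproves a conjecture of Steinerberger in every dimension $d\ge2$. The coefficients of the operator need only be measurable.

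## 1. Introduction

### 1.1 Setting

Let $M$ be a compact connected smooth Riemannian manifold of dimension $d\ge2$, possibly with smooth boundary. Let $\mu$ be a measure whose density with respect to the volume is bounded above and below by positive constants. Let $A$ be a bounded, measurable, symmetric, uniformly positive field of endomorphisms of $TM$.

Let $L$ be the self-adjoint operator on $L^2(\mu)$ with quadratic form $\int\langle A\nabla f,\nabla f\rangle\,d\mu$ on $H^1(M)$. When $\mu$ is the volume, $L=-\operatorname{div}(A\nabla)$ with Neumann conditions. Dirichlet conditions are treated in Theorem 1′.

Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues, with real orthonormal eigenfunctions $\phi_k$. Put
$$E_n=\operatorname{span}(\phi_1,\dots,\phi_n),\qquad \mathcal F_n=\{f\in C(M;\mathbb R):\ f\not\equiv0,\ f\perp E_n\},$$
$$Z_f=\{x\in M:f(x)=0\},\qquad \mathcal N(f)=\mathcal H^{d-1}(Z_f).$$
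Integrals and norms refer to $\mu$. We write $|E|=\mu(E)$ and $f_\pm=\max(\pm f,0)$. Constants $c,C$, and those implicit in $\lesssim,\gtrsim,\asymp$, depend only on $(M,\mu,A)$ unless indicated.

### 1.2 Previous results

For $d=2$ and $f\in\mathcal F_n$, the main theorem of Steinerberger [S1] is
$$\mathcal N(f)\gtrsim \frac{\sqrt n}{\sqrt{\log n}}\,\log\Big(e+n\frac{\|f\|_2}{\|f\|_1}\Big)^{-1/2}\frac{\|f\|_1}{\|f\|_\infty}.\tag{1}$$
Higher-dimensional estimates with worse powers of $\|f\|_1/\|f\|_\infty$ appear in [S2], [SS] and [CMO].

Carroll, Massaneda and Ortega-Cerdà [CMO, Theorem 3] proved the Wasserstein bound $W_1(f_+,f_-)\lesssim n^{-1/d}\|f\|_1$ on closed manifolds, for smooth coefficients. Cavalletti and Farinelli [CF, Theorem 1.1] proved $W_1(f_+,f_-)\,\mathcal N(f)\gtrsim\|f\|_1^2/\|f\|_\infty$ in all dimensions; see also De Ponti and Farinelli [DF]. Together these give the best bound known to us: on closed manifolds, for smooth coefficients,
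$$\mathcal N(f)\gtrsim n^{1/d}\,\frac{\|f\|_1}{\|f\|_\infty}.\tag{2}$$

Steinerberger [S1] asked whether the power of $\|f\|_1/\|f\|_\infty$ can be lowered, and conjectured that
$$\mathcal N(f)\gtrsim n^{1/d}\Big(\frac{\|f\|_1}{\|f\|_\infty}\Big)^{1-1/d}.\tag{3}$$

In related work, Jiang [J] proves one-dimensional oscillation inequalities involving $L^p$ norms. Mukherjee [Mu] proves sharp $W_p$ bounds for eigenfunctions and transport estimates for their sums.

### 1.3 New results

For $a,b\ge0$ put
$$\Psi(a,b)=\min(a,b)^{1-1/d}\max(a,b)^{1/d}=\min\big(a^{1-1/d}b^{1/d},\ a^{1/d}b^{1-1/d}\big).$$
This function is homogeneous of degree one and nondecreasing in each variable.

For bounded $u\ge0$ with $\int u=m>0$, let $T_u(s)$ be the height above which $u$ carries mass $s$:
$$T_u(s)=\inf\Big\{t\ge0:\int_{\{u>t\}}u\le s\Big\}>0,\qquad 0<s<m.$$
This is the decreasing rearrangement of $u$ with respect to the measure $u\,d\mu$. Hence
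$$\int_0^m H(T_u(s))\,ds=\int_{\{u>0\}} H(u)\,u\tag{4}$$
for every Borel function $H$ for which either side is defined. If $\int u=\int v=m$, define
$$\mathcal V(u,v)=\int_0^m\Psi\Big(\frac1{T_u(s)},\frac1{T_v(m-s)}\Big)\,ds.$$
For nonzero bounded $f$ of mean zero, put $\mathcal V(f)=\mathcal V(f_+,f_-)$.

Thus $\mathcal V$ pairs the highest peaks of $f$ with its shallowest valleys. It is unchanged when $f$ is multiplied by a nonzero constant. If $f$ takes just two values, on sets of measures $a$ and $b$, then $\mathcal V(f)=\Psi(a,b)$.

**Theorem 1.** *For all $n\ge1$ and $f\in\mathcal F_n$,*
$$\mathcal N(f)\ge c\,n^{1/d}\,\mathcal V(f).$$

To compare this with (2), consider the exponentials of the Rényi entropies of $|f|/\|f\|_1$:
$$V_p(f)=\Big(\frac{\|f\|_1}{\|f\|_p}\Big)^{\frac p{p-1}}\ \ (p\ne1),\qquad V_1(f)=\exp\Big(-\int\frac{|f|}{\|f\|_1}\log\frac{|f|}{\|f\|_1}\Big).$$
By Jensen's inequality they are nonincreasing in $p\in(0,\infty]$. The ratio in (2) is the smallest of them, $V_\infty$.

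**Corollary 2.** *Let $f\in\mathcal F_n$.*

*(a) We have*
$$\mathcal N(f)\gtrsim n^{1/d}\,\frac{\|f\|_1}{\|f\|_\infty^{1-1/d}\,\min(\|f_+\|_\infty,\|f_-\|_\infty)^{1/d}}.$$

*(b) For $1<p\le\infty$, we have $\mathcal N(f)\ge c_p\,n^{1/d}V_p(f)$.*

*(c) If $d=2$, then $\mathcal N(f)\gtrsim\sqrt n\,V_1(f)$.*

On a surface we therefore have
$$\mathcal N(f)\ \gtrsim\ \sqrt n\,V_1(f)\ \ge\ \sqrt n\,\frac{\|f\|_1^2}{\|f\|_2^2}\ \ge\ \sqrt n\,\frac{\|f\|_1}{\|f\|_\infty}.$$

The gain over (2) is unbounded. Steinerberger's examples on $\mathbb S^2$ have $\|f\|_1\sim n$, $\|f_+\|_\infty\sim1/t$ and $\|f_-\|_\infty\sim n$, where $t\ll1/n$. Their nodal length is $n\sqrt t$ up to logarithms. Inequality (2) gives only $n^{3/2}t$, whereas (a) gives $n\sqrt t$.

**Theorem 1′ (Dirichlet conditions).** *Suppose $\partial M\neq\emptyset$. Let $f\not\equiv0$ be continuous, vanish on $\partial M$, and be orthogonal to the first $n$ Dirichlet eigenfunctions. Then $\mathcal N(f)\gtrsim n^{1/d}\,\mathcal V(|f|,|f|)$, and (b) and (c) hold. Here $Z_f$ includes $\partial M$.*

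The remaining results concern the setting of §1.1, and show that Theorem 1 is optimal.

Write $f_n\Rightarrow g$ if $\operatorname{ess\,inf}g\le f_n\le\operatorname{ess\,sup}g$ and $\int H(f_n)\to\int H(g)$ for every continuous $H:\mathbb R\to\mathbb R$. This implies convergence of $V_1$ and of all the norms $\|(f_n)_\pm\|_p$, $0<p\le\infty$.

Call a functional $\mathcal W$ on nonzero bounded mean-zero functions *stable* if $\mathcal W(g)\le\liminf\mathcal W(f_n)$ whenever $f_n\Rightarrow g$. Every continuous expression in these norms and $V_1$ is stable.

**Theorem 3 (optimality).** *For every nonzero $g\in L^\infty$ of mean zero there are $f_n\in\mathcal F_n$ with $f_n\Rightarrow g$ and*
$$\limsup_{n\to\infty}\,n^{-1/d}\mathcal N(f_n)\le C\,\mathcal V(g).$$
*The functional $\mathcal V$ is stable. If $\mathcal W$ is stable and $\mathcal N(f)\ge n^{1/d}\mathcal W(f)$ for all $n$ and all $f\in\mathcal F_n$, then $\mathcal W\le C\mathcal V$.*

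**Theorem 4 (the extremal problem).** *Uniformly in $n\ge1$ and $0<a\le b<|M|$,*
$$\inf\Big\{\mathcal N(f):\ f\in\mathcal F_n,\ \|f\|_1=1,\ -\frac1b\le f\le\frac1a\Big\}\ \asymp\ a^{1-1/d}(1+nb)^{1/d}.$$

**Corollary 5.** *Consider inequalities valid for all $n$ and all $f\in\mathcal F_n$, with constants that may depend on the exponents.*

*(i) For $\alpha,\beta\ge0$, the inequality $\mathcal N(f)\gtrsim n^\alpha(\|f\|_1/\|f\|_\infty)^\beta$ holds if and only if $\alpha\le1/d$ and $\beta\ge\alpha+1-1/d$. In particular, conjecture (3) is false on every $M$.*

*(ii) The inequality $\mathcal N(f)\gtrsim n^{1/d}V_p(f)$ holds if and only if $p>1$, or $p=1$ and $d=2$.*

### 1.4 Method and credit

The idea of transporting $f_+$ to $f_-$ is Steinerberger's. Local isoperimetry was used for this problem in [SS] and [CMO], and smooth spectral cutoffs in [CMO].

We use a transport cost that depends on the *values* of $f$ instead of on distance. The plan is built from a strictly positive partition of unity lying in $E_n$. This partition is a substitute for a Fejér kernel; compare the almost positive kernels of [GG].

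The examples combine a weighted Marcinkiewicz–Zygmund inequality with a Brouwer degree argument. That combination is borrowed from the construction of spherical designs by Bondarenko, Radchenko and Viazovska [BRV].

## 2. Standard facts

Regard $M$ as a smooth domain in a closed Riemannian manifold, and let $\rho$ be the distance of that manifold. On $M$ it is comparable to the intrinsic distance. Open balls $B(x,s)$, spheres $S(x,s)$ and boundaries of subsets are taken in $(M,\rho)$.

**(F1) Volumes.** We have $|B(x,s)|\asymp\min(s,1)^d$. Hence, for all $R>0$:

- an $R$-separated set has at most $C\Lambda^d$ points in any ball of radius $\Lambda R$, for $\Lambda\ge1$;
- $\int(1+\rho(x,y)/R)^{-\sigma}d\mu(y)\le C_\sigma R^d$ for $\sigma>d$.

There is also $s_0>0$ such that, for $0\le s\le s_0$ and $\eta>0$,
$$\mathcal H^{d-1}(S(x,s))\le Cs^{d-1},\qquad |\{y:|\rho(x,y)-s|<\eta\}|\le C\eta.$$

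**(F2) Relative isoperimetric inequality.** There is $\kappa\ge1$ such that, for every continuous $f$ and every ball $B=B(x,s)$,
$$\min\big(|B\cap\{f>0\}|,\ |B\cap\{f<0\}|\big)^{1-1/d}\le C\,\mathcal H^{d-1}\big(Z_f\cap B(x,\kappa s)\big).$$
For small $s$ this is the relative isoperimetric inequality in a cube, read in a bi-Lipschitz chart. For $s$ bounded below it is the inequality on $M$ itself. One uses that the perimeter measure of an open set is dominated by $\mathcal H^{d-1}$ on its boundary [AFP, Proposition 3.62].

**(F3) Eigenvalues.** By Weyl's law and the min–max principle, $\lambda_{n+1}\asymp n^{2/d}$ for $n\ge1$.

**(F4) Spectral cutoffs.** The eigenfunctions are continuous, and there is $\theta>0$ with the following property. Let $\varphi\in C_c^\infty(\mathbb R)$, $\sigma>0$ and $0<r\le\max(1,\lambda_2^{-1/2})$. Then the kernel $K_r$ of $\varphi(r^2L)$ satisfies
$$|K_r(x,y)|\le C_{\varphi,\sigma}\,r^{-d}\Big(1+\frac{\rho(x,y)}r\Big)^{-\sigma},\tag{5}$$
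and, when $\rho(x,x')\le r$,
$$|K_r(x,y)-K_r(x',y)|\le C_{\varphi,\sigma}\Big(\frac{\rho(x,x')}r\Big)^{\theta}r^{-d}\Big(1+\frac{\rho(x,y)}r\Big)^{-\sigma}.\tag{6}$$

See [CKP, §3] for such estimates. We recall the short derivation. Doubling and the Poincaré inequality hold here, so the heat kernel $p_x=p_{r^2}(x,\cdot)$ satisfies
$$0\le p_x(z)\le Cr^{-d}e^{-c\rho(x,z)^2/r^2}.$$
The difference $|p_x-p_{x'}|$ satisfies the same bound with the extra factor $(\rho(x,x')/r)^\theta$ ([St]; [CKP, §1.2]). Moreover, $\cos(t\sqrt L)$ enlarges supports by at most $C|t|$ [CS].

With the even test function $\psi(s)=e^{2s^2}\varphi(s^2)$, we have
$$K_r(x,y)=\langle\psi(r\sqrt L)p_x,p_y\rangle,\qquad \psi(r\sqrt L)=\frac1{2\pi}\int\hat\psi(t)\cos(tr\sqrt L)\,dt.$$
Let $D=\rho(x,y)$. Split $p_x$ into its parts inside and outside $B(x,D/3)$, and split $p_y$ likewise. The inner parts have $L^2$ norm at most $Cr^{-d/2}$, and interact only for $|t|\ge cD/r$. The outer parts have norm at most $Cr^{-d/2}e^{-cD^2/r^2}$. Since $\hat\psi$ decays rapidly, (5) follows. Replacing $p_x$ by $p_x-p_{x'}$ gives (6).

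## 3. The lower bound

A *coupling* of $f_+$ and $f_-$ is a nonnegative measure on $M\times M$ with marginals $f_+\mu$ and $f_-\mu$. For $f(x)>0>f(y)$ define the cost
$$\Phi(x,y)=\Psi\big(1/f_+(x),\,1/f_-(y)\big).$$
The first lemma is an instance of the classical Hoeffding–Fréchet rearrangement principle.

**Lemma 6.** *Every coupling $\pi$ of $f_+$ and $f_-$ satisfies $\int\Phi\,d\pi\ge\mathcal V(f)$.*

*Proof.* The function $\xi(a)=\Psi(a,1)=\min(a^{1/d},a^{1-1/d})$ is concave, with $\xi(0)=0$ and $\xi'(\infty)=0$. Thus $\xi(a)=\int\min(a,t)\,d\tau(t)$, where $\tau=-\xi''$ is a nonnegative measure on $(0,\infty)$. By homogeneity, for $u,v>0$,
$$\Psi(1/u,1/v)=\int\min(1/u,t/v)\,d\tau(t)=\iint_{(0,\infty)^2}\mathbf 1_{\{u<1/z\}}\mathbf 1_{\{v<t/z\}}\,dz\,d\tau(t).$$
Let $m=\int f_+$. By Tonelli's theorem it suffices to show, for $\alpha,\beta>0$, that
$$\pi\{f_+(x)<\alpha,\ f_-(y)<\beta\}\ge\operatorname{length}(I\cap J),$$
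where $I=\{s:T_{f_+}(s)<\alpha\}$ and $J=\{s:T_{f_-}(m-s)<\beta\}$.

By (4) and inclusion–exclusion, the left side is at least $(\operatorname{length}I+\operatorname{length}J-m)_+$. This equals the right side, because $I$ is a final segment and $J$ an initial segment of $(0,m)$. ∎

**Lemma 7 (a positive partition of unity in $E_n$).** *Let $\ell=d(d+2)$. For every $n\ge1$ there are $0<R\le Cn^{-1/d}$, a finite $R$-separated set $\{x_j\}$, and functions $\chi_j\in E_n$ such that*
$$\sum_j\chi_j=1,\qquad 0<\chi_j(x)\le C\Big(1+\frac{\rho(x,x_j)}R\Big)^{-\ell}.$$

*Proof.* Let $r=\lambda_{n+1}^{-1/2}$. Fix $\varphi\in C_c^\infty((-1,1))$ with $\varphi(0)=1$, and put $P=\varphi(r^2L)$. Then $P$ maps into $E_n$ and $P1=1$.

Let $R=\Lambda r$, with $\Lambda\ge1$ to be chosen, and take a maximal $R$-separated set $\{x_j\}$. Put
$$\omega_j(x)=(1+\rho(x,x_j)/R)^{-\ell},\qquad w_j=\omega_j\Big/\sum_i\omega_i.$$
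Maximality gives $\sum_i\omega_i\ge2^{-\ell}$, so $w_j\le2^\ell\omega_j$.

Fix $x,y$ and write $t=1+\rho(x,y)/R$. Every ratio $\omega_i(y)/\omega_i(x)$ lies in $[t^{-\ell},t^\ell]$. Hence $w_j(y)/w_j(x)\in[t^{-2\ell},t^{2\ell}]$, and
$$|w_j(y)-w_j(x)|\le(t^{2\ell}-1)\,w_j(x)\le\frac{2\ell}\Lambda\Big(1+\frac{\rho(x,y)}r\Big)^{2\ell}w_j(x).$$
Using $P1=1$ and (5) with $\sigma=2\ell+d+1$, we get
$$|Pw_j(x)-w_j(x)|\le\int|K_r(x,y)|\,|w_j(y)-w_j(x)|\,d\mu(y)\le\frac{C_0}\Lambda\,w_j(x),$$
where $C_0$ is independent of $\Lambda$, $n$ and $j$.

Choose $\Lambda=\max(1,2C_0)$ and $\chi_j=Pw_j$. Then $\frac12w_j\le\chi_j\le\frac32w_j$ and $\sum_j\chi_j=P1=1$. Finally $R\le Cn^{-1/d}$ by (F3). ∎

**Proof of Theorem 1.** Put $\Omega_\pm=\{\pm f>0\}$. Since $f\perp\chi_j$ and $\chi_j>0$,
$$m_j:=\int\chi_jf_+=\int\chi_jf_->0.$$
The measure $\pi_j=m_j^{-1}(\chi_jf_+\mu)\otimes(\chi_jf_-\mu)$ has marginals $\chi_jf_\pm\mu$. So $\sum_j\pi_j$ is a coupling of $f_+$ and $f_-$.

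For Borel sets $X,Y\subset M$, the marginal conditions give
$$\int_{X\times Y}\frac{d\pi_j}{f_+(x)}\le\int_{X\cap\Omega_+}\chi_j,\qquad \int_{X\times Y}\frac{d\pi_j}{f_-(y)}\le\int_{Y\cap\Omega_-}\chi_j.$$
Apply Hölder's inequality to each of the two products whose minimum is $\Psi$. This yields
$$\int_{X\times Y}\Phi\,d\pi_j\le\Psi\Big(\int_{X\cap\Omega_+}\chi_j,\ \int_{Y\cap\Omega_-}\chi_j\Big).\tag{7}$$

Fix $j$. Let $B_k=B(x_j,2^kR)$, $A_0=B_0$, and $A_k=B_k\setminus B_{k-1}$ for $k\ge1$. The sets $A_k\times B_k$ and $B_k\times A_k$, $k\ge0$, cover $M\times M$.

We have $\chi_j\le C2^{-k\ell}$ on $A_k$, and $\chi_j\le1$ everywhere. Also $\Psi$ is symmetric, and $\Psi(\varepsilon a,b)\le\varepsilon^{1/d}\Psi(a,b)$ for $0<\varepsilon\le1$. By (7), the integral of $\Phi\,d\pi_j$ over $A_k\times B_k$, or over $B_k\times A_k$, is therefore at most
$$C2^{-k\ell/d}\,\Psi\big(|B_k\cap\Omega_+|,|B_k\cap\Omega_-|\big)\le C2^{-k\ell/d}\,2^kR\ \mathcal H^{d-1}\big(Z_f\cap B(x_j,\kappa2^kR)\big).$$
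The last step uses (F2) and $|B_k|^{1/d}\le C2^kR$.

For fixed $k$, each point lies in at most $C2^{kd}$ of the balls $B(x_j,\kappa2^kR)$, by (F1). Sum over $j$ and $k$, and use Lemma 6 and $\ell/d=d+2$:
$$\mathcal V(f)\le\sum_j\int\Phi\,d\pi_j\le CR\,\mathcal N(f)\sum_{k\ge0}2^{k(d+1-\ell/d)}\le Cn^{-1/d}\mathcal N(f).\qquad∎$$

**Proof of Corollary 2.** Normalize $\|f\|_1=2$, so that $m=1$. Write $U(s)=T_{f_+}(s)$ and $W(s)=T_{f_-}(1-s)$.

(a) By monotonicity, $\mathcal V(f)\ge\Psi(1/\|f_+\|_\infty,1/\|f_-\|_\infty)$. This also proves (b) for $p=\infty$.

(b) Use $\Psi(a,b)\ge\min(a,b)$, then Jensen's inequality for $t\mapsto t^{-1/(p-1)}$, then (4):
$$\mathcal V(f)\ge\int_0^1\frac{ds}{\max(U,W)}\ge\Big(\int_0^1(U^{p-1}+W^{p-1})\,ds\Big)^{-\frac1{p-1}}=\|f\|_p^{-\frac p{p-1}}=2^{-\frac p{p-1}}V_p(f).$$

(c) For $d=2$ we have $\Psi(a,b)=\sqrt{ab}$. By Jensen's inequality and (4),
$$\log\mathcal V(f)\ge-\frac12\int_0^1(\log U+\log W)\,ds=-\frac12\int|f|\log|f|=\log\frac{V_1(f)}2.$$

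In each case Theorem 1 completes the proof. ∎

**Proof of Theorem 1′.** Give the double of $M$ a smooth reflection-invariant metric. On each half this metric is comparable to the original one. The reflected measure and quadratic form therefore satisfy the hypotheses of §1.1, which require no continuity of the coefficients.

An eigenbasis on the double consists of the even extensions of the Neumann eigenfunctions and the odd extensions of the Dirichlet eigenfunctions. Order it by eigenvalue, keeping the given order of the Dirichlet eigenfunctions.

The odd extension $\tilde f$ of $f$ is continuous. It is orthogonal to all even functions and to the first $n$ odd eigenfunctions, so it belongs to $\mathcal F_n$ of the double. Both $\tilde f_+$ and $\tilde f_-$ have the same distribution of positive values as $|f|$. Hence
$$\mathcal V(\tilde f)=\mathcal V(|f|,|f|),\qquad V_p(\tilde f)=2V_p(f),\qquad \mathcal N(\tilde f)\le C\mathcal N(f).$$
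Apply Theorem 1 and Corollary 2 to $\tilde f$. ∎

## 4. Functions with small nodal sets

Fix $N=2d+1$. Call $w:M\to(0,\infty)$ *$n$-tempered* if
$$w(x)\le\big(1+n^{1/d}\rho(x,y)\big)^N\,w(y)\qquad\text{for all }x,y\in M.$$
Such functions are continuous. The minimum and maximum of two of them are again $n$-tempered.

**Proposition 8.** *Let $u,v$ be $n$-tempered, let $q=\min(u,v)/\max(u,v)$, and let $\varepsilon>0$. There is $f\in\mathcal F_n$ with $-v\le f\le u$ such that $f(x)\in\{u(x),-v(x)\}$ outside a set of measure less than $\varepsilon$, and*
$$\mathcal N(f)\le Cn^{1/d}\int q^{1-1/d}.$$
*The constant $C$ does not depend on $u,v,n,\varepsilon$.*

*Proof.* We cut $M$ into cells slightly smaller than a wavelength and place a ball in each. The function takes the value of larger modulus on the ball and the other value on the rest of the cell. We then adjust the radii to obtain exact orthogonality.

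Let $r=n^{-1/d}$ and $h=\delta r$, where $0<\delta\le\min(1,s_0)$ will be fixed in Step 4. Until then, all constants are independent of $\delta$.

Take a maximal $h$-separated set $x_1,\dots,x_J$, and define inductively
$$Q_j=B(x_j,h)\setminus\Big(\bigcup_{i<j}Q_i\cup\bigcup_{i>j}B(x_i,h/2)\Big).$$
These cells partition $M$, and $B(x_j,h/2)\subset Q_j\subset B(x_j,h)$. The boundary $\partial Q_j$ lies in the union of the spheres $S(x_i,h/2)$ and $S(x_i,h)$ with $\rho(x_i,x_j)\le2h$. By (F1),
$$|Q_j|\asymp h^d,\qquad\mathcal H^{d-1}(\partial Q_j)\le Ch^{d-1}.$$

Put $w=\min(u,v)$, $m_j=w(x_j)|Q_j|$, $q_j=q(x_j)$ and $\Gamma=2^N$. On $Q_j$, every $n$-tempered function is within a factor $\Gamma$ of its value at $x_j$.

**Step 1: a sampling inequality.** For $\phi\in E_n$ put
$$\mathsf S(\phi)=\sum_jm_j|\phi(x_j)|,\qquad\mathsf O(\phi)=\sum_jm_j\sup_{Q_j}|\phi-\phi(x_j)|.$$
By (F3), there is a fixed $\varphi\in C_c^\infty(\mathbb R)$ such that $\varphi(r^2L)$ is the identity on $E_n$ for every $n$. So (6) gives
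$$\sup_{Q_j}|\phi-\phi(x_j)|\le C\delta^\theta r^{-d}\int\Big(1+\frac{\rho(x_j,y)}r\Big)^{-N-d-1}|\phi(y)|\,d\mu(y).$$
Multiply by $m_j$ and sum over $j$. We have $w(x_j)\le(1+\rho(x_j,y)/r)^Nw(y)$. Comparison with the integral in (F1) gives $\sum_j|Q_j|\,r^{-d}(1+\rho(x_j,y)/r)^{-d-1}\le C$. Therefore
$$\mathsf O(\phi)\le C\delta^\theta\int|\phi|\,w.$$
On the other hand, $\int|\phi|\,w\le\Gamma(\mathsf S(\phi)+\mathsf O(\phi))$. So for $\delta$ below a fixed constant,
$$\mathsf O(\phi)\le C\delta^\theta\,\mathsf S(\phi),\qquad\int|\phi|\,w\le C\,\mathsf S(\phi).\tag{8}$$
In particular, $\mathsf S$ is a norm on $E_n$.

**Step 2: a family of discontinuous functions.** Call $Q_j$ *positive* if $u(x_j)\ge v(x_j)$, and *negative* otherwise. Let
$$s_j=h\min(1,Dq_j^{1/d}),$$
with a constant $D\ge1$ chosen below. For $t\in\prod_j[0,s_j]$ define $G_t$ cell by cell:

- on a positive cell, $G_t=u$ in $Q_j\cap B(x_j,t_j)$ and $G_t=-v$ in the rest of $Q_j$;
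- on a negative cell, $G_t=-v$ in $Q_j\cap B(x_j,t_j)$ and $G_t=u$ in the rest of $Q_j$.

Consider a positive cell, so that $m_j=v(x_j)|Q_j|=q_ju(x_j)|Q_j|$. If $t_j=0$, then $\int_{Q_j}G_t\le-m_j/\Gamma$. If $t_j=s_j=h$, then $\int_{Q_j}G_t=\int_{Q_j}u\ge m_j/\Gamma$. If $t_j=s_j<h$, then $B(x_j,s_j/2)\subset Q_j$, and
$$\int_{Q_j}G_t\ge c\,u(x_j)s_j^d-\Gamma m_j\ge(c'D^d-\Gamma)\,m_j.$$
Fix $D$ so that $c'D^d-\Gamma\ge1$. For every $t$ we also have
$$\int_{Q_j}|G_t|\le Cu(x_j)s_j^d+\Gamma m_j\le Cm_j.$$

Negative cells are symmetric. We can thus label the two endpoints of $[0,s_j]$ as $t_j^+$ and $t_j^-$ so that
$$\int_{Q_j}|G_t|\le C_1m_j\ \text{ for all }t,\qquad \pm\int_{Q_j}G_t\ge\frac{m_j}\Gamma\ \text{ if }t_j=t_j^\pm.\tag{9}$$

**Step 3: making the functions continuous.** Call $Q_j$ *dilute* if $q_j<\min(3^{-N},(4D)^{-d})$. In that case $s_j\le h/4$.

If the closures of two cells meet, the values of $u/v$ at their centres differ by a factor at most $3^{2N}$. For two dilute cells of opposite types this factor exceeds $3^{2N}$. So dilute cells whose closures meet have the same type.

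Let $\Sigma'$ be the union of the boundaries of the cells that are not dilute, and put
$$\Sigma_t=\Sigma'\cup\bigcup_jS(x_j,t_j).$$
We claim that $G_t$ is continuous at every $x\notin\Sigma_t$. This is clear if $x$ is interior to a cell. Otherwise, all cells whose closures contain $x$ are dilute, and so have the same type. Their centres are at distance at least $h/2$ from $x$, while their balls have radius at most $h/4$. So $G_t$ coincides near $x$ with a single one of the functions $u$ and $-v$. This proves the claim.

Since $q_j\ge c$ on cells that are not dilute, and $q\asymp q_j$ on $Q_j$,
$$\mathcal H^{d-1}(\Sigma_t)\le Ch^{d-1}\sum_jq_j^{1-1/d}\le\frac Ch\int q^{1-1/d}.\tag{10}$$

For $\eta>0$ define
$$\zeta_t(x)=\min\Big\{1,\ \frac{\operatorname{dist}(x,\Sigma')}\eta,\ \min_j\frac{|\rho(x,x_j)-t_j|}\eta\Big\},\qquad F_t=\zeta_tG_t,$$
omitting the middle term if $\Sigma'$ is empty. Then $F_t$ is continuous, $-v\le F_t\le u$, and the zero set of $F_t$ is exactly $\Sigma_t$. By dominated convergence, $t\mapsto F_t$ is continuous into $L^1$.

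The set $\Sigma'$ is compact and null. Together with (F1), this shows that $|\{\zeta_t<1\}|\to0$ as $\eta\to0$, uniformly in $t$. Choose $\eta$, depending on all the data, so small that $|\{\zeta_t<1\}|<\varepsilon$ and $\|F_t-G_t\|_1\le\min_jm_j/(2\Gamma)$ for all $t$. Then (9) gives
$$\int_{Q_j}|F_t|\le C_1m_j\ \text{ for all }t,\qquad \pm\int_{Q_j}F_t\ge\frac{m_j}{2\Gamma}\ \text{ if }t_j=t_j^\pm.\tag{11}$$

**Step 4: choosing the radii.** For $\phi\in E_n$ let $t_j(\phi)=t_j^+$ if $\phi(x_j)\ge1$, and $t_j(\phi)=t_j^-$ if $\phi(x_j)\le-1$. In between, interpolate affinely in $\phi(x_j)$. In all cases (11) gives
$$\phi(x_j)\int_{Q_j}F_{t(\phi)}\ge\frac{m_j|\phi(x_j)|}{2\Gamma}-(C_1+1)m_j.$$
Consequently
$$\int F_{t(\phi)}\,\phi\ \ge\ \frac{\mathsf S(\phi)}{2\Gamma}-C_1\mathsf O(\phi)-(C_1+1)\sum_jm_j.$$
By (8) we can fix $\delta$, depending only on $(M,\mu,A)$, so that $C_1\mathsf O\le\mathsf S/(4\Gamma)$. Since $\mathsf S$ is a norm, the right side is then positive when $\|\phi\|_2$ is large.

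Let $\Pi$ be the orthogonal projection onto $E_n$. We have shown that the continuous vector field $\phi\mapsto\Pi F_{t(\phi)}$ on $E_n$ points outward on a large sphere. By Brouwer's theorem it vanishes at some $\phi_*$ [E, §9.1].

The function $f=F_{t(\phi_*)}$ is orthogonal to $E_n$ and vanishes only on a null set, so $f\in\mathcal F_n$. The bound on $\mathcal N(f)$ is (10), with $h=\delta n^{-1/d}$. ∎

## 5. Optimality

### Proof of Theorem 3

Let $U=\|g_+\|_\infty$, $W=\|g_-\|_\infty$, $m=\int g_+$, and $X=(0,U]\times[0,W]$. For continuous $H:\mathbb R\to\mathbb R$, define two bounded continuous functions on $X$:
$$\bar H(u,v)=\frac{vH(u)+uH(-v)}{u+v},\qquad\Theta(u,v)=\Big(\frac{\min(u,v)}{\max(u,v)}\Big)^{1-1/d}.$$

**Step 1: decomposing the distribution of $g$ into two-point distributions.** Let $\gamma$ be the image of Lebesgue measure on $(0,m)$ under $s\mapsto(T_{g_+}(s),T_{g_-}(m-s))$. Define a measure on $X$ by
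$$\nu=\Big(\frac1u+\frac1v\Big)\gamma+|\{g=0\}|\,\delta_{(U,0)}.$$
By (4),
$$\int\bar H\,d\nu=\int\Big(\frac{H(u)}u+\frac{H(-v)}v\Big)d\gamma+|\{g=0\}|\,H(0)=\int_MH(g).$$
Taking $H=1$ shows that $\nu(X)=|M|$. Moreover $(1/u+1/v)\,\Theta(u,v)\le2\Psi(1/u,1/v)$ for $u,v>0$, and $\Theta(U,0)=0$. Hence
$$\int\Theta\,d\nu\le2\mathcal V(g).$$

Since $\mu$ has no atoms, some measurable map $M\to X$ sends $\mu$ to $\nu$. Approximate it almost everywhere by Lipschitz maps $(u_k,v_k)$ with values in $[U/k,U]\times[W/k,W]$. By dominated convergence,
$$\lim_k\int_M\bar H(u_k,v_k)=\int_MH(g),\qquad\lim_k\int_M\Theta(u_k,v_k)\le2\mathcal V(g).\tag{12}$$

**Step 2: constructing the sequence.** Fix $k$. The positive Lipschitz functions $u_k,v_k$ are $n$-tempered for all large $n$. Proposition 8 with $\varepsilon=1/n$ gives $f_{k,n}\in\mathcal F_n$ with values in $[-W,U]$ and
$$n^{-1/d}\mathcal N(f_{k,n})\le C\int_M\Theta(u_k,v_k).\tag{13}$$
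These functions are uniformly bounded and orthogonal to $E_n$, so they tend weakly to $0$ in $L^2$ as $n\to\infty$.

Wherever $f_{k,n}\in\{u_k,-v_k\}$, hence outside a set of measure less than $1/n$, we have the identity
$$H(f_{k,n})=\bar H(u_k,v_k)+f_{k,n}\,\frac{H(u_k)-H(-v_k)}{u_k+v_k}.$$
It follows that $\int H(f_{k,n})\to\int\bar H(u_k,v_k)$ as $n\to\infty$.

Weak convergence of measures of mass $|M|$ on $[-W,U]$ is metrizable. By (12) and (13), the diagonal sequence $f_n=f_{k(n),n}$ has the required properties if $k(n)\to\infty$ slowly enough. The finitely many initial terms can be taken equal to a later one, since the classes $\mathcal F_n$ decrease.

**Step 3: maximality and stability.** If $\mathcal W$ is as in the statement, this sequence gives
$$\mathcal W(g)\le\liminf\mathcal W(f_n)\le\limsup n^{-1/d}\mathcal N(f_n)\le C\mathcal V(g).$$

Finally, let $f_n\Rightarrow g$ be any sequence of nonzero mean-zero functions. Then $m_n=\int(f_n)_+\to m$. The distribution of $(f_n)_\pm$ under $(f_n)_\pm\mu$ converges weakly to that of $g_\pm$ under $g_\pm\mu$. So the monotone functions $T_{(f_n)_\pm}$ converge to $T_{g_\pm}$ at every continuity point of the limit. By monotonicity, for almost every $s\in(0,m)$,
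$$T_{(f_n)_+}(s)\to T_{g_+}(s),\qquad T_{(f_n)_-}(m_n-s)\to T_{g_-}(m-s).$$
Fatou's lemma gives $\mathcal V(g)\le\liminf\mathcal V(f_n)$. ∎

### Proof of Theorem 4

**Lower bound.** An admissible $f$ has $\int f_\pm=1/2$. Hence $\mathcal V(f)\ge\frac12\Psi(a,b)$, and Theorem 1 gives $\mathcal N(f)\gtrsim a^{1-1/d}(nb)^{1/d}$.

Both $\{f>0\}$ and $\{f<0\}$ have measure at least $a/2$. So (F2) with $B=M$ also gives $\mathcal N(f)\gtrsim a^{1-1/d}$. The two estimates together give the lower bound.

**Upper bound.** Fix $x_0\in M$. Take $s=C_2b^{1/d}$, with a constant $C_2$ so large that $|B(x_0,s)|\ge\min(2b,|M|)>b$. Put
$$u\equiv\frac1a,\qquad v(x)=\frac1b\max\Big(1,\frac{\rho(x,x_0)}s\Big)^{-N},\qquad n'=n+\lceil s^{-d}\rceil.$$
Then $v\le u$ and $v(x)\le(1+\rho(x,y)/s)^Nv(y)$. Thus $u$ and $v$ are $n'$-tempered. Also $n'b\le C(1+nb)$.

Apply Proposition 8 with $\varepsilon=|B(x_0,s)|-b$. We obtain $f\in\mathcal F_{n'}\subset\mathcal F_n$ with $-1/b\le f\le1/a$. Since $N(1-1/d)>d$, (F1) gives
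$$\mathcal N(f)\le C(n')^{1/d}\int(av)^{1-1/d}\le C(n')^{1/d}\Big(\frac ab\Big)^{1-1/d}s^d\le Ca^{1-1/d}(1+nb)^{1/d}.$$
Moreover, $|f|\ge1/b$ on a subset of $B(x_0,s)$ of measure at least $b$. So $\|f\|_1\ge1$, and $f/\|f\|_1$ is admissible. ∎

### Proof of Corollary 5

(i) Take $a=b$ in Theorem 4. For $0<a<|M|$, the infimum of $\mathcal N(f)$ over $f\in\mathcal F_n$ with $\|f\|_1/\|f\|_\infty\ge a$ is comparable to $a^{1-1/d}(1+na)^{1/d}$. Every $f\in\mathcal F_n$ has a zero, so $\|f\|_1/\|f\|_\infty<|M|$. The inequality in question is therefore equivalent to
$$n^\alpha a^\beta\lesssim a^{1-1/d}(1+na)^{1/d}\qquad(n\ge1,\ 0<a<|M|).$$
The choice $a=|M|/2$ forces $\alpha\le1/d$. The choice $a=|M|/(2n)$ forces $\beta\ge\alpha+1-1/d$. Conversely, under these two conditions,
$$n^\alpha a^\beta\lesssim a^{1-1/d}(na)^\alpha\le a^{1-1/d}(1+na)^{1/d}.$$
In particular, at $a\asymp1/n$ conjecture (3) fails by a factor of order $n^{1/d}$.

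(ii) Sufficiency is Corollary 2. For necessity, note that $V_p$ is stable. By Theorem 3, the inequality therefore implies $V_p\lesssim\mathcal V$.

Let $g_a$ equal $1/a$ on a set of measure $a$, and $-1/(|M|-a)$ elsewhere. As $a\to0$,
$$\mathcal V(g_a)\asymp a^{1-1/d},\qquad V_1(g_a)=2\sqrt{a(|M|-a)},\qquad V_p(g_a)\ge c_p\quad(0<p<1).$$
So $V_p\lesssim\mathcal V$ fails for $p<1$, and it fails for $p=1$ when $d\ge3$. ∎
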